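\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\rr{\mathbb{R}}
\def\ccc{\mathbb{C}}
\def\zz{\mathbb{Z}}
\def\ud{\mathrm{d}}
\def\clu{\mathcal{U}}
\def\clp{\mathcal{P}}
\def\clk{\mathcal{K}}
\def\clr{\mathcal{R}}
\def\img{\mathrm{im}\,}
\def\re{\mathrm{Re}\,}
\def\sol{\mathrm{Sol}}
\def\form{\mathrm{Form}}
\def\ham{\mathrm{Ham}_c}
\def\inter{\mathrm{int}\,}

\begin{document}

\title{Type IIA Structures on Open Symplectic Six-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a connected non-compact symplectic 6-manifold carries a closed primitive positive 3-form if and only if its first Chern class vanishes. The symplectic form is fixed and nothing is assumed about the ends. The 3-form can be found in any primitive cohomology class, and within a Tseng--Yau class such forms are classified up to deformation by trivializations of the canonical bundle. The same statements hold in all dimensions for Kontsevich's closed forms without Lagrangian zeros. We also show that any finite family of disjoint closed oriented Lagrangians with zero Maslov class can be made special at the same time.
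\end{abstract}

\section{Introduction}

The real part of the holomorphic volume form of a Calabi--Yau threefold is a closed primitive 3-form, and by a construction of Hitchin \cite{hitchin} it remembers the complex structure. Forgetting that the imaginary part is also closed leads to a notion that makes sense on any symplectic 6-manifold. Such forms were studied by de Bartolomeis--Tomassini \cite{dbt} when their norm is constant, in which case they are known as symplectic half-flat structures. Fei--Phong--Picard--Zhang \cite{fppz} studied them in general under the name of \emph{Type IIA structures}, and they are the initial data of the Type IIA flow. A related notion in all dimensions was proposed by Kontsevich as a source of stability conditions and developed by Haiden \cite{haiden}: a closed primitive complex form of middle degree that vanishes on no Lagrangian subspace.

Both structures force $c_1=0$, and the basic existence problem is whether a given symplectic form with $c_1=0$ admits them. The standard examples of Type IIA structures are Calabi--Yau or have large local symmetry groups \cite{ct, tv, fmou, pr}. The $h$-principles for closed stable forms \cite{mayther} do not see the symplectic form. Gromov's theorem on open manifolds \cite{gromov} does not apply either, because primitivity and positivity are not invariant under diffeomorphisms.

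In this paper, we solve the existence problem for both structures on all \emph{open}, that is, connected and non-compact, symplectic manifolds. We show that $c_1=0$ is sufficient, that the cohomology class can be any class annihilated by $[\omega]$, and that deformation classes within a Tseng--Yau class correspond to homotopy classes of trivializations of the canonical bundle. A relative version allows us to prescribe special Lagrangians. For example, the standard symplectic $\rr^6$ has a Type IIA structure with a compact special Lagrangian submanifold. We do not settle the compact case. There we only obtain a closed primitive form that is positive outside an arbitrarily small ball.

The proof uses a second order potential to turn the problem into an open differential relation which is locally invariant under Hamiltonian diffeomorphisms. Near a polyhedron of positive codimension, such relations obey the $h$-principle by work of Gromov \cite{gromov} and Eliashberg--Mishachev \cite{em}. The closest earlier global result is due to Datta--Islam \cite{di}, who treated submersions with symplectic fibers on open symplectic manifolds using Ginzburg's weak form of Moser stability \cite{ginzburg}; see \cite{mukherjee} for the contact analogue. Their method is not special to submersions, so we do not claim as new the $h$-principle for relations invariant under all local symplectomorphisms. Prescribing a cohomology class breaks this invariance, and we need a relative statement. We therefore give a direct proof of the version we use, which only involves Hamiltonian isotopies supported in single charts. The device of sliding small cubes in that proof goes back to Katok \cite{katok}, see also Rudyak--Schlenk \cite{rs}.

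This paper is organized as follows. Section 2 contains the linear algebra and the potential theory of primitive forms. In Section 3 we prove the $h$-principle. Section 4 applies it to the existence and classification of Type IIA structures and Kontsevich forms. In Section 5 we prescribe special Lagrangians and give examples.

\section{Primitive forms of middle degree}

Let $(V,\omega)$ be a symplectic vector space of dimension $2n$ and let $L$ denote the wedge product with $\omega$. The map $L:\bigwedge^{n-1}V^*\to\bigwedge^{n+1}V^*$ is an isomorphism. An $n$-form $\varphi$ is \emph{primitive} if $L\varphi=0$, and we write $\bigwedge^n_0V^*$ for the space of such forms.

\begin{dfn}
Let $n=3$. A form $\varphi\in\bigwedge^3_0V^*$ is \emph{positive} if the symmetric bilinear form $q$ given by
\[q(v,w)\,\frac{\omega^3}{3!}=\iota_v\varphi\wedge\iota_w\varphi\wedge\omega\]
is positive definite. The set of positive forms is denoted by $\clp$.
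\end{dfn}

\begin{dfn}
Let $n\geq1$. Consider the forms $\Omega\in\bigwedge^n_0V^*\otimes\ccc$ whose restriction to every Lagrangian subspace is nonzero. We denote by $\clk$ the connected component of this set containing the nonzero $(n,0)$-forms of the compatible complex structures.
\end{dfn}

Both sets are open and invariant under $\mathrm{Sp}(V,\omega)$. We need two known facts about them.

\begin{prop}\label{cones}~
\begin{enumerate}
\item A primitive 3-form $\varphi$ is positive if and only if $\varphi=\re\Omega$, where $\Omega$ is a nonzero $(3,0)$-form for an $\omega$-compatible complex structure $J$. The pair $(J,\Omega)$ is determined by $\varphi$ and depends smoothly on it.
\item For any compatible complex structure, $\clk$ deformation retracts onto $\bigwedge^{n,0}V^*\setminus\{0\}$.
\end{enumerate}
\end{prop}

Part (1) follows from Hitchin's construction \cite{hitchin} and the classification of symplectic orbits \cite{lrc}; the signature of $q$ on each orbit is listed in \cite[Section 2]{fei}. Part (2) is proved in \cite[Section 2.3]{haiden}. For positive $\varphi$ we write $\Omega_\varphi$ for the form in (1).

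Now let $(M,\omega)$ be a symplectic manifold of dimension $2n$. Any open $\mathrm{Sp}(2n,\rr)$-invariant subset $\clu\subset\bigwedge^n_0(\rr^{2n})^*\otimes\rr^m$ defines an open subbundle $\clu(M)$ of $\bigwedge^n_0T^*M\otimes\rr^m$. Spaces of smooth sections always carry the weak $C^\infty$ topology.

\begin{dfn}
A \emph{Type IIA structure} on a symplectic 6-manifold is a closed section of $\clp(M)$. A \emph{Kontsevich form} on a symplectic $2n$-manifold is a closed section of $\clk(M)$.
\end{dfn}

Before closedness is imposed, the problem is topological.

\begin{lemma}\label{formal}
Fix a compatible almost complex structure on $M$ and let $\clu=\clp$ or $\clk$. The space of sections of $\clu(M)$ is weakly homotopy equivalent to the space of trivializations of the canonical bundle. In particular, it is non-empty if and only if $c_1(M,\omega)=0$ in $H^2(M;\zz)$, and in this case its set of path components is a torsor over $H^1(M;\zz)$.
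\end{lemma}
\begin{proof}
By Proposition \ref{cones}(1), $\clp$ is a $\ccc^*$-bundle over the contractible space of compatible complex structures. So the map $\Omega\mapsto\re\Omega$ from $\bigwedge^{3,0}T^*M$ minus its zero section to $\clp(M)$ is a homotopy equivalence on each fiber. By Proposition \ref{cones}(2), the same is true for the inclusion of $\bigwedge^{n,0}T^*M$ minus its zero section in $\clk(M)$. A bundle map with this property induces a weak equivalence of the spaces of sections.
\end{proof}

To impose closedness we use the second order operator on $n$-forms
\[D=\ud\circ L^{-1}\circ\ud.\]
It commutes with symplectomorphisms. It vanishes on multiples of $\omega$, and on primitive forms it agrees with the operator $\ud\Lambda\ud$, where $\Lambda$ is contraction with $\omega$. Hence the quotient of the closed primitive $n$-forms by $\img D$ is the primitive cohomology group $PH^n_{\ud+\ud^\Lambda}(M)$ of Tseng--Yau \cite{ty}. We call a coset $\varphi_0+\img D$ a \emph{Tseng--Yau class}. The following properties are essentially contained in \cite{ty}, and we include their short proofs.

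\begin{lemma}\label{potential}~
\begin{enumerate}
\item For every $n$-form $\gamma$, the form $D\gamma$ is exact and primitive.
\item If $T\subset M$ is open and $H^{n+1}(T;\rr)=0$, then every exact primitive $n$-form on $T$ is equal to $D\gamma$ for some $\gamma$ on $T$.
\item For each $x\in M$, the linear map $j^2\gamma(x)\mapsto D\gamma(x)$ is onto $\bigwedge^n_0T_x^*M$.
\item A class $a\in H^n(M;\rr)$ contains a closed primitive form if and only if $a\cup[\omega]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we have $LD\gamma=\ud LL^{-1}\ud\gamma=0$. For (2), let $\varphi=\ud\alpha$ be primitive. Then $L\alpha$ is closed, so $L\alpha=\ud\gamma$ and $\varphi=D\gamma$. Part (3) follows by applying (2) to the primitive forms with constant coefficients in a Darboux ball. In (4) the condition is clearly necessary. Conversely, if $\psi$ represents $a$ and $L\psi=\ud\eta$, then $\psi-\ud L^{-1}\eta$ is a primitive representative of $a$.
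\end{proof}

\section{An $h$-principle with fixed symplectic form}

Let $X$ be a direct sum of tensor bundles over $(M,\omega)$ and let $\clr\subset J^rX$ be an open subset of its $r$-jet bundle. A \emph{formal solution} is a smooth section $F$ of $J^rX$ with values in $\clr$. It is \emph{holonomic} on an open set if it is the $r$-jet of a section of $X$ there. We write $\form(\clr)$ for the space of formal solutions, and $\sol(\clr)$ for the subspace of those which are holonomic on $M$.

\begin{dfn}
An open set $U\subset M$ is \emph{admissible} if it is the domain of a Darboux chart and there is a section $s$ of $X|_U$ such that $\clr|_U+j^rs$ is invariant under the group $\ham(U)$ of compactly supported Hamiltonian diffeomorphisms of $U$. The relation $\clr$ is \emph{locally invariant} if $M$ is covered by admissible sets.
\end{dfn}

Open subsets of admissible sets are admissible. If $U$ is admissible, then $h\in\ham(U)$ acts on formal solutions over $M$ by
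\begin{equation}\label{action}
h\cdot F=h_*(F+j^rs)-j^rs\ \textrm{ on }U,\qquad h\cdot F=F\ \textrm{ outside the support of }h.
\end{equation}
The section $h\cdot F$ is holonomic near $h(x)$ if and only if $F$ is holonomic near $x$.

We work with parameters from the start. Let $B^k$ be the closed unit ball, $k\geq0$. A \emph{family} is a continuous map $z\mapsto F_z$ from $B^k$ to $\form(\clr)$ such that $F_z\in\sol(\clr)$ for all $z$ in a neighborhood of $\partial B^k$. Homotopies of families are required to stay in $\sol(\clr)$ for $z$ near $\partial B^k$. The \emph{support} of a homotopy is the closure of the set of points of $M$ at which it is not stationary.

\begin{dfn}
The \emph{defect} $Z(F)$ of a family $F$ is the complement of the largest open subset of $M$ on which every $F_z$ is holonomic. We say that $F$ is \emph{holonomic near} a set $A$ if $Z(F)\cap A=\emptyset$.
\end{dfn}

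By (\ref{action}), a Hamiltonian isotopy $h_t$ supported in an admissible set gives a homotopy of families $h_t\cdot F$, and
\begin{equation}\label{defect}
Z(h_t\cdot F)=h_t(Z(F)).
\end{equation}

The only deep input is the local $h$-principle of Gromov \cite[2.2.3 and 3.4.2]{gromov} and Eliashberg--Mishachev \cite[Theorem 15.2.1]{em}. They prove it for locally integrable microflexible relations, which include all open ones. We state the case we need.

\begin{thm}\label{local}
Let $U\subset\rr^{2n}$ be open and let $\clr\subset J^rX$ be an open $\ham(U)$-invariant relation over $U$. Let $P_0\subset P\subset U$ be compact polyhedra with $P$ of positive codimension, and let $F$ be a family that is holonomic near $P_0$. Then on some neighborhood $W$ of $P$ there is a homotopy $F^t$ of families, starting at $F|_W$ and stationary near $P_0$ and for $z$ near $\partial B^k$, such that $F^1$ is holonomic on $W$.
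\end{thm}

Since $\clr$ is open, the homotopy can be taken to be smooth in $t$. From now on $\clr$ is open and locally invariant.

\begin{lemma}\label{walls}
Let $F$ be a family on $M$ that is holonomic near a compact set $A$. Let $P$ be a compact polyhedron of positive codimension in an admissible chart $U$. Then there is a homotopy, compactly supported in $U\setminus A$, from $F$ to a family that is holonomic near $A\cup P$.
\end{lemma}
\begin{proof}
Triangulate $P$ so finely that the union $P_0$ of the closed simplices meeting $A$ is disjoint from $Z(F)$. Let $P_1$ be the union of the other closed simplices, so that $P_1\cap A=\emptyset$. Translating by $j^rs$, we may apply Theorem \ref{local} and obtain $F^t$ on $W$. Choose $\chi:M\to[0,1]$ with compact support in $W\setminus A$ and equal to $1$ near $P_1$. Define $G^t(x)=F^{t\chi(x)}(x)$ on $W$ and $G^t=F$ elsewhere. Then $G^1=F^1$ near $P_1$, and $G^1=F$ near $A\cup P_0$.
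\end{proof}

By a \emph{cube} we mean a closed coordinate cube in an admissible chart. Dividing each side of a cube $Q$ into $N$ equal parts produces $N^{2n}$ closed \emph{$N$-cells}. For a cell $C$ and $0<\theta<1$, let $\theta C$ be the concentric cube whose sides are $\theta$ times as long. The next lemma makes a family holonomic on most of the volume of $Q$. It is important that $N_0$ does not depend on $\theta$.

\begin{lemma}\label{rooms}
Let $F$ be holonomic near a compact set $A$ and let $Q$ be a cube. There is $N_0$ such that for all $N\geq N_0$ and all $\theta\in(0,1)$, there is a homotopy supported in $Q\setminus A$ from $F$ to a family that is holonomic near $A$ and near $\theta C$ for every $N$-cell $C$.
\end{lemma}
\begin{proof}
We use the coordinates to trivialize $X$ over $Q$. For $c\in Q$, let $T_{z,c}$ be the $r$-jet of the polynomial section of degree at most $r$ whose jet at $c$ is $F_z(c)$. The value $T_{z,c}(x)$ is continuous in $(z,c,x)$, the set $B^k\times Q$ is compact, and $\clr$ is open. So there is $\delta>0$ such that the segment from $F_z(x)$ to $T_{z,c}(x)$ lies in $\clr$ whenever $x,c\in Q$ and $|x-c|\leq\delta$. Choose $N_0$ so that for $N\geq N_0$ the $N$-cells have diameter less than $\delta$, and none of them meets both $A$ and $Z(F)$.

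Let $\rho:B^k\to[0,1]$ vanish near $\partial B^k$ and be equal to $1$ at every $z$ for which $F_z\notin\sol(\clr)$. We leave $F$ unchanged on the cells disjoint from $Z(F)$. For any other cell $C$, with center $c$, choose $\chi_C$ with values in $[0,1]$, compactly supported in $\inter C$ and equal to $1$ near $\theta C$. On $C$ put
\[F_z^t=F_z+t\rho(z)\chi_C\,(T_{z,c}-F_z).\]
These are formal solutions. Near $\theta C$ we have $F^1_z=(1-\rho(z))F_z+\rho(z)T_{z,c}$. This is holonomic, because either $\rho(z)=1$ or $F_z$ is holonomic.
\end{proof}

The defect that remains will be moved with the help of the following elementary fact.

\begin{lemma}\label{slide}
Let $\mathcal A$ and $\mathcal B$ be two collections of $N$-cells of a cube $Q$ with $|\mathcal A|\leq|\mathcal B|$, and let $0<\sigma<1$. There is a Hamiltonian isotopy, compactly supported in $\inter Q$, whose time-one map sends $\bigcup_{C\in\mathcal A}\sigma C$ into $\bigcup_{C\in\mathcal B}C$.
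\end{lemma}
\begin{proof}
We may assume $|\mathcal A|=|\mathcal B|=l$. List all the cells as $C_1,C_2,\dots$ in such a way that consecutive cells share a facet. Translations are generated by linear Hamiltonians. Multiply such a Hamiltonian by a cutoff function supported in $\inter(C_{i-1}\cup C_i)$ and equal to $1$ near the convex hull of $\sigma C_{i-1}\cup\sigma C_i$. The resulting isotopy translates $\sigma C_i$ onto $\sigma C_{i-1}$ and fixes all the other cells pointwise.

Regard the cubes $\sigma C$, $C\in\mathcal A$, as tokens. Whenever $C_i$ is occupied and $C_{i-1}$ is not, apply this move. After finitely many moves the tokens are $\sigma C_1,\dots,\sigma C_l$. Do the same for $\mathcal B$, and follow the first isotopy by the reverse of the second.
\end{proof}

We can now extend a holonomic family over one more cube.

\begin{prop}\label{step}
Let $K\subset A$ be compact sets and let $F$ be holonomic near $A$. Let $Q$ be a cube contained in a component $M'$ of $M\setminus K$ which is not relatively compact in $M$. Then there is a homotopy, compactly supported in $M\setminus K$, from $F$ to a family that is holonomic near $A\cup Q$.
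\end{prop}
\begin{proof}
We keep the name $F$ for the family after each modification.

\emph{Step 1: an exit.} Choose a point $p\in M'\setminus(A\cup Q)$. Join the center $q$ of $Q$ to $p$ by a path consisting of segments $I_1,\dots,I_l$, each of which is straight in an admissible chart $U_i\subset M'$. Applying Lemma \ref{walls} to one segment at a time, we make $F$ holonomic near $A\cup I_1\cup\dots\cup I_l$.

By cutting off a linear Hamiltonian, we obtain an isotopy $g_{i,t}$ compactly supported in $U_i\setminus Z(F)$ whose time-one map takes the first endpoint of $I_i$ to the second. Let $g=g_{l,1}\circ\dots\circ g_{1,1}$ and let $S\subset M'$ be the union of the supports of these isotopies. Since $g(q)=p$, there is an open neighborhood $O\subset Q$ of $q$ with
\begin{equation}\label{exit}
g(O)\cap(A\cup Q)=\emptyset.
\end{equation}
The family $F$ is holonomic near the compact set $A_1=A\cup S$.

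\emph{Step 2: a defect of small volume.} Let $N_0$ be given by Lemma \ref{rooms} for $F$, $A_1$ and $Q$. Fix $N\geq N_0$ so large that some $N$-cell $C_0$ lies in $O$. Then fix an integer $R\geq3$ with
\begin{equation}\label{count}
N^{2n}\left(R^{2n}-(R-2)^{2n}\right)\leq R^{2n},
\end{equation}
and let $\theta=1-2/R$. By Lemma \ref{rooms} we may assume that $F$ is holonomic near
\[A_2=A_1\cup\bigcup_C\theta C,\]
where $C$ runs over the $N$-cells.

We call the $NR$-cells \emph{small}. Each $\theta C$ is a union of $(R-2)^{2n}$ small cells. Let $\mathcal A$ be the collection of small cells not contained in any $\theta C$, and let $\mathcal B$ be the collection of small cells in $C_0$. Inequality (\ref{count}) says that $|\mathcal A|\leq|\mathcal B|$.

Apply Lemma \ref{walls} to $A_2$ and to the union $P$ of the boundaries of all small cells. Afterwards $F$ is holonomic near $A_2\cup P$. So the compact set $Z_1=Z(F)\cap Q$ lies in the union of the interiors of the cells in $\mathcal A$. Hence $Z_1\subset\bigcup_{C\in\mathcal A}\sigma C$ for some $\sigma<1$.

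\emph{Step 3: removing the defect.} By Lemma \ref{slide} there is a Hamiltonian isotopy $h_t$ supported in $\inter Q$ with $h_1(Z_1)\subset C_0\subset O$. Act on $F$ first by $h_t$ and then by $g_{1,t},\dots,g_{l,t}$. The set $Z_2=Z(F)\setminus Q$ is disjoint from $Q\cup A\cup S$, so all these isotopies fix it pointwise. By (\ref{defect}), the defect of the resulting family is
\[g(h_1(Z_1))\cup Z_2\subset g(O)\cup Z_2.\]
By (\ref{exit}) this set is disjoint from $A\cup Q$. Every homotopy we used is compactly supported in $M\setminus K$.
\end{proof}

\begin{thm}\label{hprinciple}
Let $(M,\omega)$ be an open symplectic manifold and let $\clr$ be an open locally invariant relation. Let $K\subset M$ be a compact set, possibly empty, such that no component of $M\setminus K$ is relatively compact. Then every family that is holonomic near $K$ is homotopic, through maps of pairs
\[(B^k,\partial B^k)\to(\form(\clr),\sol(\clr))\]
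that are unchanged near $K$, to a map into $\sol(\clr)$. In particular, the inclusion $\sol(\clr)\to\form(\clr)$ is a weak homotopy equivalence.
\end{thm}
\begin{proof}
The union of a compact subset of $M$ with the relatively compact components of its complement is again compact. So there is an exhaustion $K=K_0\subset K_1\subset\cdots$ of $M$ by compact sets such that $K_j\subset\inter K_{j+1}$ and no component of $M\setminus K_j$ is relatively compact.

Suppose that $F$ is holonomic near $K_j$. Choose a compact neighborhood $A$ of $K_j$ disjoint from $Z(F)$. Cover $K_{j+1}\setminus\inter A$ by cubes $Q_1,\dots,Q_l$ disjoint from $K_j$. For $i=1,\dots,l$, apply Proposition \ref{step} to the pair $K_j\subset A\cup Q_1\cup\dots\cup Q_{i-1}$ and the cube $Q_i$. We obtain a homotopy, stationary near $K_j$, to a family that is holonomic near $K_{j+1}$.

Run the $j$-th of these homotopies during the time interval $[1-2^{-j},1-2^{-j-1}]$. On each compact subset of $M$ the concatenation is eventually stationary. It therefore extends continuously to $t=1$, where it is holonomic everywhere. For $z\in\partial B^k$ it is holonomic at all times.

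Finally, any map of pairs $(B^k,\partial B^k)\to(\form(\clr),\sol(\clr))$ becomes a family after a radial reparametrization. Taking $K=\emptyset$ gives the last statement.
\end{proof}

\section{Type IIA structures and Kontsevich forms}

We first treat an arbitrary open algebraic condition on closed primitive forms. The operator $D$ acts on $\rr^m$-valued forms componentwise.

\begin{thm}\label{general}
Let $(M,\omega)$ be an open symplectic manifold of dimension $2n$. Let $\clu\subset\bigwedge^n_0(\rr^{2n})^*\otimes\rr^m$ be open and $\mathrm{Sp}(2n,\rr)$-invariant, and let $\varphi_0$ be a closed primitive $\rr^m$-valued $n$-form on $M$.
\begin{enumerate}
\item The map $\gamma\mapsto\varphi_0+D\gamma$ is a weak homotopy equivalence from the space
\[\{\gamma:\varphi_0+D\gamma\textrm{ is a section of }\clu(M)\}\]
to the space of all sections of $\clu(M)$.
\item Let $K$ be as in Theorem \ref{hprinciple}. Let $\psi$ be a section of $\clu(M)$ such that $\psi=\varphi_0+D\gamma'$ near $K$, for some $\gamma'$ defined near $K$. Then $\psi$ is homotopic to a closed section $\varphi\in\varphi_0+\img D$, through sections of $\clu(M)$ that agree with $\psi$ near $K$.
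\end{enumerate}
\end{thm}
\begin{proof}
Let $X=\bigwedge^nT^*M\otimes\rr^m$ and consider the affine bundle map
\[\pi:J^2X\to\bigwedge\nolimits^n_0T^*M\otimes\rr^m,\qquad \pi(j^2\gamma(x))=\varphi_0(x)+D\gamma(x).\]
The relation $\clr=\pi^{-1}(\clu(M))$ is open. On a Darboux ball $U$ we have $\varphi_0=Ds$ for some $s$, by Lemma \ref{potential}(2). Then
\[\clr|_U+j^2s=\{j^2\gamma(x):x\in U,\ D\gamma(x)\in\clu(M)\},\]
which is invariant under all symplectomorphisms of $U$. So $\clr$ is locally invariant.

By Lemma \ref{potential}(3), $\pi$ is onto on every fiber. A choice of splitting identifies $\form(\clr)$ with the product of the space of sections of $\clu(M)$ and a vector space, and identifies $\pi$ with the first projection. Now (1) follows from Theorem \ref{hprinciple}.

For (2), let $F$ be a lift of $\psi$ through $\pi$. Let $\chi$ be equal to $1$ near $K$ and supported in the region where $\psi=\varphi_0+D\gamma'$. Then $(1-\chi)F+\chi\,j^2\gamma'$ is a lift of $\psi$ that is holonomic near $K$. Apply Theorem \ref{hprinciple} with $k=0$ and project the homotopy by $\pi$.
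\end{proof}

The main result of the paper is the case $\clu=\clp$.

\begin{thm}\label{iia}
An open symplectic 6-manifold $(M,\omega)$ admits a Type IIA structure if and only if $c_1(M,\omega)=0$ in $H^2(M;\zz)$. In this case:
\begin{enumerate}
\item A class $a\in H^3(M;\rr)$ contains a Type IIA structure if and only if $a\cup[\omega]=0$. In particular there is an exact Type IIA structure.
\item In each Tseng--Yau class, the path components of the space of Type IIA structures are in natural bijection with the homotopy classes of trivializations of the canonical bundle. They form a torsor over $H^1(M;\zz)$.
\end{enumerate}
\end{thm}
\begin{proof}
The necessity of $c_1=0$ is part of Lemma \ref{formal}. Suppose that $c_1=0$ and fix a closed primitive form $\varphi_0$. By Theorem \ref{general}(1), every section of $\clp(M)$ is homotopic to a Type IIA structure in $\varphi_0+\img D$. If two such structures $\varphi_0+D\gamma_0$ and $\varphi_0+D\gamma_1$ are homotopic as sections, then the same theorem gives a path $\gamma_t$ from $\gamma_0$ to $\gamma_1$ along which $\varphi_0+D\gamma_t$ is positive. Together with Lemma \ref{formal}, this proves (2) and hence existence. Part (1) follows from (2) and parts (1) and (4) of Lemma \ref{potential}.
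\end{proof}

The same proof with $\clu=\clk$ and $\rr^m=\ccc$ gives the following result in all dimensions.

\begin{thm}\label{kontsevich}
An open symplectic manifold $(M,\omega)$ of dimension $2n$ admits a Kontsevich form if and only if $c_1(M,\omega)=0$ in $H^2(M;\zz)$. In this case every class $a\in H^n(M;\ccc)$ with $a\cup[\omega]=0$ contains one. In each complex Tseng--Yau class, the deformation classes of Kontsevich forms correspond bijectively to the homotopy classes of trivializations of the canonical bundle.
\end{thm}

On a compact manifold, any obstruction to existence can be confined to a neighborhood of one point.

\begin{cor}\label{closed}
Let $(M,\omega)$ be a closed connected symplectic 6-manifold with $c_1=0$, let $p\in M$, and let $a\in H^3(M;\rr)$ satisfy $a\cup[\omega]=0$. Then $M\setminus\{p\}$ has a Type IIA structure in the restriction of $a$. Moreover, for every neighborhood $W$ of $p$, the class $a$ contains a closed primitive form on $M$ that is positive outside $W$.
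\end{cor}
\begin{proof}
Let $\varphi_0$ be a primitive representative of $a$. Theorem \ref{iia} gives a Type IIA structure $\varphi_0+D\gamma$ on $M\setminus\{p\}$. Let $\chi$ vanish near $p$ and be equal to $1$ near $M\setminus W$. Then $\varphi_0+D(\chi\gamma)$ has the required properties.
\end{proof}

\begin{rmk}
Theorem \ref{general} is false for closed manifolds. For $n=2$ and $\clu=\{\varphi:\varphi\wedge\varphi>0\}$, the bundle $\clu(T^4)$ over the standard torus has sections, but by Stokes' theorem none of them is exact. This argument has no analogue for $\clp$, since there are compact manifolds with exact Type IIA structures \cite{tv}. We do not know whether every closed symplectic 6-manifold with $c_1=0$ has a Type IIA structure.
\end{rmk}

\begin{rmk}
Let $|\varphi|$ be the norm of a positive form in its own metric. The subset of $\clp$ where $1-\epsilon<|\varphi|<1+\epsilon$ is open and invariant, and its inclusion in $\clp$ is a homotopy equivalence. So Theorem \ref{iia} remains true with the norm pinched in this way, for any $\epsilon>0$. The condition $|\varphi|=1$ is not open and is not covered by our argument. We also make no claim that the metrics are complete.
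\end{rmk}

\section{Prescribing special Lagrangians}

Let $J$ be a compatible almost complex structure on a symplectic 6-manifold, and let $\Omega$ be a nowhere vanishing $(3,0)$-form. On an oriented Lagrangian submanifold $Y$, the pullback of $\Omega$ is $e^{i\vartheta}$ times a positive volume form, for a function $\vartheta:Y\to\rr/2\pi\zz$. We say that $Y$ has \emph{zero Maslov class} with respect to $\Omega$ if $\vartheta$ lifts to $\rr$. If $\Omega=\Omega_\varphi$ and $\vartheta$ is constant, then $Y$ is \emph{special of phase $\vartheta$} for $\varphi$. Those of phase $0$ are the submanifolds that appear as sources in the Type IIA equation \cite{fppz}.

We first show that closedness places no restriction on the values of a primitive form along $Y$.

\begin{lemma}\label{germ}
Let $Y$ be a closed Lagrangian submanifold of a symplectic $2n$-manifold and let $\psi_0$ be a primitive $n$-form defined near $Y$. On a tubular neighborhood $T$ of $Y$ there is a closed primitive $n$-form $\psi_1$ such that $\psi_1(y)=\psi_0(y)$ for every $y\in Y$.
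\end{lemma}
\begin{proof}
Identify $T$ with a disc bundle over $Y$. Let $m_t$ be the fiberwise multiplication by $t$, let $E$ be the Euler vector field, and put
\[H\beta=\int_0^1m_t^*(\iota_E\beta)\,\frac{\ud t}{t},\qquad\textrm{so that}\qquad\beta-m_0^*\beta=\ud H\beta+H\ud\beta.\]
The coefficients of $H\beta$ vanish along $Y$. They vanish to second order if those of $\beta$ vanish along $Y$.

Let $\psi'=\psi_0-H\ud\psi_0=m_0^*\psi_0+\ud H\psi_0$. This form is closed, because $m_0^*\psi_0$ is pulled back from a form of top degree on $Y$. It agrees with $\psi_0$ at the points of $Y$. So $L\psi'$ is a closed form whose coefficients vanish along $Y$. It follows that $\eta=HL\psi'$ satisfies $\ud\eta=L\psi'$ and vanishes to second order along $Y$. The form $\psi_1=\psi'-\ud L^{-1}\eta$ is then closed and primitive, and it agrees with $\psi_0$ at the points of $Y$.
\end{proof}

\begin{thm}\label{slag}
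Let $(M,\omega)$ be an open symplectic 6-manifold and let $\Omega$ be a nowhere vanishing $(3,0)$-form for a compatible almost complex structure. Let $Y_1,\dots,Y_l$ be disjoint closed connected oriented Lagrangian submanifolds with zero Maslov class with respect to $\Omega$. For every closed primitive 3-form $\varphi_0$ there is a Type IIA structure $\varphi\in\varphi_0+\img D$, homotopic to $\re\Omega$, for which every $Y_j$ is special. The phase of $Y_j$ is $0$, $\pi/2$ or $\pi$ according as $\int_{Y_j}\varphi_0$ is positive, zero or negative.
\end{thm}
\begin{proof}
Write $Y=\bigcup_jY_j$. Since the Maslov classes vanish, there is a function $w:M\to\ccc$ such that $e^w\Omega$ has the stated constant phase on each $Y_j$. By adjusting the real part of $w$, we can also arrange that $\psi_0=\re(e^w\Omega)$ satisfies
\[\int_{Y_j}\psi_0=\int_{Y_j}\varphi_0,\qquad j=1,\dots,l.\]
The form $\psi_0$ is a section of $\clp(M)$ homotopic to $\re\Omega$.

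Let $T$ and $\psi_1$ be given by Lemma \ref{germ}. The form $\psi_1-\varphi_0$ is closed and primitive on $T$, and it integrates to zero over each $Y_j$. Since $T$ retracts onto $Y$, this form is exact and $H^4(T;\rr)=0$. By Lemma \ref{potential}(2), $\psi_1=\varphi_0+D\gamma'$ on $T$.

As $\psi_1=\psi_0$ along $Y$, the segment between these two forms consists of positive forms on some neighborhood of $Y$. Let $\chi:M\to[0,1]$ be supported in that neighborhood and equal to $1$ near $Y$. Then $\psi=(1-\chi)\psi_0+\chi\psi_1$ is a section of $\clp(M)$ homotopic to $\psi_0$, and it equals $\varphi_0+D\gamma'$ near $Y$.

The complement of $Y$ is connected, since $Y$ has codimension 3, and it is not relatively compact. Theorem \ref{general}(2) with $K=Y$ gives a Type IIA structure $\varphi\in\varphi_0+\img D$ homotopic to $\psi$ and equal to $\psi_1$ near $Y$. By Proposition \ref{cones}(1), $\Omega_\varphi=e^w\Omega$ at the points of $Y$, so each $Y_j$ is special with the stated phase.
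\end{proof}

\begin{ex}
Ekholm--Eliashberg--Murphy--Smith \cite{eems} constructed a Lagrangian embedding of $S^1\times S^2$ in the standard symplectic $\rr^6$ with zero Maslov class. By Theorem \ref{slag} with $\varphi_0=0$, the standard $\rr^6$ has a Type IIA structure for which this submanifold is special of phase $\pi/2$. This is impossible when $\Omega_\varphi$ is closed, since the integral of $\Omega_\varphi$ over a compact special Lagrangian is nonzero while $H_3(\rr^6)=0$. By Theorem \ref{iia}(2) and Lemma \ref{potential}(2), this structure is nevertheless joined to $\re(\ud z^1\wedge\ud z^2\wedge\ud z^3)$ by a path of Type IIA structures, continuous in the weak $C^\infty$ topology.
\end{ex}

\begin{ex}
Let $M=T^*T^3$ with its canonical symplectic form. Since $H^4(M;\rr)=0$, Tseng--Yau classes coincide with de Rham classes by Lemma \ref{potential}. Theorem \ref{iia} shows that every class in $H^3(M;\rr)\cong\rr$ contains infinitely many deformation classes of Type IIA structures. They are distinguished by the Maslov class of the zero section, which takes every value in $H^1(T^3;\zz)\cong\zz^3$.
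\end{ex}

\begin{ex}
Let $M$ be the product of the Kodaira--Thurston manifold and $T^2$, with any invariant symplectic form. Its tangent bundle is symplectically trivial, so $c_1=0$. An invariant Type IIA structure has constant norm, and the classification of Conti--Tomassini \cite{ct} shows that $M$ has none. By Corollary \ref{closed}, the complement of a point in $M$ has Type IIA structures in every class annihilated by $[\omega]$. The same conclusion holds for every 6-dimensional nilmanifold with an invariant symplectic form.
\end{ex}

\end{document}
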